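# Optimal Static Wavemetry via *M*-Coupled Lossy Mach-Zehnder Interferometers

Claude

*Autonomous unpublished manuscript*

**Abstract**

The exact precision limit of a static wavemeter made of coupled, lossy Mach-Zehnder interferometers (MZIs) is derived. It covers every fixed passive network, read out by photon counting, in which laser light crosses at most $M$ delays of transmission $\eta$. For $\eta^M\ge0.109$, the smallest worst-case mean squared phase error with $N$ input photons is asymptotically $(1+\eta^M)/(2M^2\eta^MN)$ over the whole free spectral range. Compared with the $M$th-power MZI wavemeter, the optimal device has an $M$ times wider unambiguous range and up to 1.8 times more Fisher information. With any loss, the limit lies strictly below the quantum Fisher information, so feedback-free photon counting cannot reach the known multipass optimum. The range of validity is sharp to within one stage. For sufficiently long chains, a three-beam design outperforms every two-beam fringe. An exact trade-off between sensitivity and fringe ambiguity is also obtained for lossless networks.

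Quantum sensing seeks the smallest phase uncertainty allowed by a given number of photons [1]. Entangled states multiply the interferometric phase but are fragile under loss [2]. Sending unentangled light through the phase element $M$ times gives the same multiplication [3]. If each pass has transmission $\eta$, the optimized two-arm interferometer has quantum Fisher information (QFI) $4M^2\eta^M/(1+\eta^{M/2})^2$ per input photon [4]. Later studies optimized the pass number and the couplers under other photon budgets [5-7]. Such values refer to a known working point. A general quantum measurement can reach the two-arm value for a completely unknown phase [8], but a fixed measurement on individual photons need not attain the QFI at all phases [9].

Classical wavemeters are fixed instruments, and their working point is the unknown itself. They read a delayed interferometer at several phase offsets [10]. Fringe ambiguity is removed by adding shorter delays, as in nonadaptive phase estimation [11,12]. Demkowicz-Dobrzański observed that a lossy MZI adjusted to unit visibility gives information $2\eta/(1+\eta)$ throughout the fringe, which is less than its QFI [4]. To my knowledge, it has not been determined whether a more elaborate fixed network, with many paths and many outputs, can recover the difference.

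Recently, Ham proposed a wavemeter based on the coherence de Broglie wavelength (CBW), in which $M$ coupled MZIs realize the $M$th power of a single MZI unitary [13]. Its Fisher information grows as $M^2$ [13,14], and the multiplied fringes have been observed up to third order [15]. That analysis concerns one architecture, whose fringes repeat $M$ times within the free spectral range, and it does not optimize against the loss accumulated in the chain. Here, the optimization is carried out over all static networks with at most $M$ stages. The main new result is an upper bound on their information that matches the unit-visibility value of Ref. [4] and fixes the minimax error exactly. Shot noise is used in place of the additive Gaussian noise of Ref. [13].

Figure 1 shows a member of the class considered. Monochromatic coherent light of frequency $\nu$ and mean photon number $N$ enters the network. Each unit delay $t_0$ multiplies the field by $\sqrt\eta\,e^{i\varphi}$, where $\varphi=2\pi\nu t_0$ and $0<\eta\le1$. All other elements are passive, linear and independent of frequency. Any number of couplers, delays and detectors is allowed, provided that no path crosses more than $M$ delays. A wedge is represented by fixed phase offsets, with any delay it adds counted in $M$. Preset phase stepping is included, since it is equivalent to dividing the light among several networks.

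```
laser ──► T ──delay──► T ──delay──► ··· ──delay──┐
          │            │                         │
          ▼            ▼                         ▼
        [      K-port Fourier combiner (wedge)     ] ──► photon counts
```

**Fig. 1.** Static wavemeter with $M$ delay stages. T: tap coupler of freely chosen ratio.

The amplitude at port $j$ is $P_j(\sqrt\eta\,e^{i\varphi})$, where $P_j$ is a polynomial of degree at most $M$. Write $f_j(z)=P_j(\sqrt\eta\,z)$. The counts $n_j$ are independent Poisson variables with means $N\lambda_j$, where $\lambda_j(\varphi)=|f_j(e^{i\varphi})|^2$. Merging ports into pixels can only reduce the information. For a polynomial $f=\sum_{k=0}^Mc_kz^k$, define

$$C(f)=\sum_k\eta^{-k}|c_k|^2,\qquad J(f)=4\left\langle\left(\partial_\varphi|f(e^{i\varphi})|\right)^2\right\rangle,\tag{1}$$

where $\langle\cdot\rangle$ is the average over $\varphi$. The network remains passive if its delays are made lossless, so $\sum_j|P_j(e^{i\varphi})|^2\le1$. Averaging gives $\sum_jC(f_j)\le1$. The Fisher information per input photon, $F(\varphi)=\sum_j\lambda_j'^2/\lambda_j$, therefore obeys

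$$\langle F\rangle=\sum_jJ(f_j)\le\Lambda_M,\qquad \Lambda_M=\sup_{f\ne0,\ \deg f\le M}\frac{J(f)}{C(f)}.\tag{2}$$

Let $R_N$ be the infimum, over networks and estimators, of the worst-case mean squared error of $\varphi$, with distance measured on the circle. Put $L=-\ln\eta$, and let $x_0=2.2177\ldots$ solve $x_0=2(1+e^{-x_0})$. The two main results are

$$R_N\ge\frac1{N\Lambda_M+4},\qquad\lim_{N\to\infty}NR_N=\frac1{\Lambda_M}\qquad\text{for all }M,\eta,\tag{3}$$

$$\boxed{\ \Lambda_M=\frac{2M^2\eta^M}{1+\eta^M}\qquad\text{whenever }ML\le x_0.\ }\tag{4}$$

The condition in Eq. (4) allows up to 9.6 dB of loss on the longest path. The frequency error is the phase error divided by $2\pi t_0$. The polynomial $f=1+z^M$ has $J=2M^2$ and $C=1+\eta^{-M}$, so it attains the value in Eq. (4). It remains to show that no other polynomial does better, and then to prove Eq. (3).

From an operator point of view, the upper bound follows from causality. Let $\Theta$ be a finite Blaschke product, that is, a rational function analytic in the closed unit disk with $|\Theta|=1$ on the circle. For any polynomial $q$ and any $n$, the Taylor coefficients satisfy

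$$\sum_{k\le n}|(\Theta q)_k|^2\le\sum_{k\le n}|q_k|^2.\tag{5}$$

Indeed, the left side depends only on $q_0,\dots,q_n$, and multiplication by $\Theta$ preserves the total norm. This is the familiar energy-delay property of minimum-phase filters [16].

Every $f$ factors as $\Theta f_o$, where $f_o$ has degree at most $M$ and no zeros in $|z|<1$. The two polynomials have the same modulus on the circle, and hence the same $J$ and the same total norm. Since $\eta^{-k}$ is nondecreasing, Eq. (5) gives $C(f_o)\le C(f)$. We may thus assume that $f$ has no zeros in $|z|<1$.

Let $y(z)=z^M\overline{f(1/\bar z)}$, so that $y_{M-k}=\bar c_k$. Then $B=y/f$ is a finite Blaschke product, because zeros on the circle cancel. Set $p=zf'/M$ and $r=Bp$, so that $p_k=(k/M)c_k$. On the circle,

$$\partial_\varphi|f|=-M\,\mathrm{Im}\frac{p\bar f}{|f|},\qquad \frac{\bar f}{f}=z^{-M}B.$$

The identity $4(\mathrm{Im}X)^2=2|X|^2-2\,\mathrm{Re}X^2$ then yields

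$$\frac{J(f)}{M^2}=2\sum_{k=0}^M|p_k|^2-2\,\mathrm{Re}\sum_{k=0}^Mp_k\,r_{M-k}.\tag{6}$$

The last term in Eq. (6) is controlled by quadratic forms adapted to the extreme case $ML=x_0$. Define

$$\ell=\frac2{1+e^{x_0}}=0.19634\ldots,\qquad E(s)=\ell e^{x_0s},$$

for which $E(1)=2-\ell=4/x_0$ and $E'(1)=4$. Choose $\beta\in(1/18,1/16)$ such that $\ell=\frac1{16}+\frac94\beta-\frac34\beta^2$. This is possible because the right side is below $0.186$ at one end of the interval and above $0.2$ at the other. Put

$$a=\tfrac14+\tfrac\beta2,\qquad b=a+\beta>\tfrac13,\qquad\gamma_0=\frac\beta{1-a}<0.1.$$

The equation for $\beta$ then reads $\ell=b^2+2\beta(1-b)$. The function

$$\gamma(s)=\max\left\{\gamma_0,\ \frac{1-s-\beta}{2(s-a)}\right\},\qquad\tfrac12\le s\le1,\tag{7}$$

is nonincreasing, with $\gamma(1/2)=1$ and $\gamma(1)=\gamma_0$. For complex $u,v$, define

$$Q_s(u,v)=|u-bv|^2-\frac{b^2}2|v|^2+\begin{cases}\left[\gamma(1-s)^{-1}-1\right]|u-\beta v|^2,&0\le s\le\frac12,\\[2pt]\left[\gamma(s)-1\right]|u-av|^2,&\frac12\le s\le1.\end{cases}\tag{8}$$

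Two properties of these forms are needed. First, for $s\ge1/2$, direct expansion gives

$$Q_s(u,v)+Q_{1-s}(u',\bar v)+2\,\mathrm{Re}(uu')=\frac{\left|\gamma(s)(u-av)+\overline{u'}-\beta v\right|^2}{\gamma(s)}\ge0.\tag{9}$$

By symmetry, the left side is nonnegative for all $s\in[0,1]$.

Second, for $s<s'$, the difference $Q_s-Q_{s'}$ is a nonnegative combination of $|u-av|^2$ and $|u-\beta v|^2$, while

$$Q_1(u,v)=\gamma_0|u-v|^2-\tfrac\ell2|v|^2.$$

Write $Q_{k/M}=Q_1+\sum_{n=k}^{M-1}\left(Q_{n/M}-Q_{(n+1)/M}\right)$. Apply Eq. (5) with $\Theta=B$ to $q=p-af$, $p-\beta f$ and $p-f$, and use $\sum_k|y_k|^2=\sum_k|c_k|^2$. This gives

$$\sum_{k=0}^MQ_{k/M}(r_k,y_k)\le\sum_{k=0}^MQ_{k/M}(p_k,c_k).\tag{10}$$

Now use Eq. (9) with $s=k/M$ and $(u,v,u')=(p_k,c_k,r_{M-k})$, and sum over $k$. By Eq. (10), the last term of Eq. (6) is at most $2\sum_kQ_{k/M}(p_k,c_k)$. Consequently,

$$J(f)\le M^2\sum_kg(k/M)\,|c_k|^2,\qquad g(s)=2s^2+2Q_s(s,1).\tag{11}$$

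The inequality $g\le E$ on $[0,1]$ is verified in four cases, using $2s^2+2(s-b)^2-b^2=(2s-b)^2$.

(i) Let $0\le s\le\beta$. Then $\gamma(1-s)=\gamma_0$, and $g$ is a convex quadratic. Its end values are $g(0)=\ell$ and $g(\beta)=(a-\beta)^2<1/16$. Hence $g\le\ell\le E$.

(ii) Let $\beta<s\le1/2$. Equation (7) gives $\gamma(1-s)^{-1}\le2(1-s-a)/(s-\beta)$, so

$$g(s)\le2s(1-s)-\tfrac12+(1-b)^2\le2s(1-s)-\tfrac1{18}.$$

The tangent of the convex function $E$ at $s=0.3$, where $E\approx0.3819$ and $E'\approx0.8470$, shows that $E(s)\ge\frac18+\frac56s$. Thus $E-g\ge2s^2-\frac76s+\frac{13}{72}$. This quadratic has discriminant $-1/12$ and is positive.

(iii) Let $s\ge1/2$, with the second entry of Eq. (7) the larger. Then

$$g(s)=(1-b)^2+\left(s-\tfrac12\right)\left(s+\tfrac74-\tfrac92\beta\right)\le s^2+s-\tfrac{11}{36}.$$

On $[1/2,1]$ we have $E''>2.9$, so $E(s)-\left(s^2+s-\frac{11}{36}\right)$ is convex. At $s=0.8$, where $E\approx1.1575$ and $E'\approx2.567$, this difference exceeds $0.02$ and its slope lies in $(-0.04,0)$. It is therefore positive throughout $[1/2,1]$.

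(iv) Let $s\ge1/2$, with $\gamma(s)=\gamma_0$, and put $h=1-s$. Then $g=2-\ell-4h+2(1+\gamma_0)h^2$. The third-order Taylor bound for the exponential gives

$$E\ge2-\ell-4h+2x_0\left(1-\tfrac{x_0h}3\right)h^2.$$

For $h\le1/2$, the coefficient of $h^2$ exceeds $2.7$, whereas $2(1+\gamma_0)<2.2$.

Hence $J(f)\le M^2\sum_kE(k/M)|c_k|^2$. To pass to smaller loss, note that $|\partial_\varphi|f||\le|\partial_\varphi(e^{-i\mu\varphi}f)|$ for any real $\mu$, so

$$J(f)\le4\sum_k(k-\mu)^2|c_k|^2.\tag{12}$$

With $\mu=M/2$, this gives $J(f)\le M^2\sum_k|c_k|^2$. For $x=ML\in[0,x_0]$, write $\ell_x=2/(1+e^x)=t\ell+1-t$ with $t\in[0,1]$. The function $\xi\mapsto\xi^{1-s}(2-\xi)^s$ is concave on $(0,2)$. It equals $E(s)$ at $\xi=\ell$, equals $1$ at $\xi=1$, and equals $\ell_xe^{xs}$ at $\xi=\ell_x$. Therefore

$$tE(s)+1-t\le\ell_xe^{xs}.$$

Combining the two bounds on $J$ with weights $t$ and $1-t$ gives $J(f)\le M^2\ell_xC(f)$. This proves Eq. (4).

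For the estimation error, the lower bound in Eq. (3) follows from the van Trees inequality [17]. It states that, for a regular model with information $I(\varphi)$ and a smooth prior $\rho$ vanishing at the ends of an interval, every estimator has prior-averaged squared error at least

$$\left(\int\rho I\,d\varphi+\int\frac{\rho'^2}\rho\,d\varphi\right)^{-1}.$$

Take $\rho=(2/\pi)\cos^2(\varphi-\alpha)$ on $|\varphi-\alpha|\le\pi/2$, for which the second integral equals 4. Any estimate can be reflected into this half circle without increasing its circular error. The average of $\int\rho F\,d\varphi$ over $\alpha$ is $\langle F\rangle\le\Lambda_M$, so $\int\rho F\,d\varphi\le\Lambda_M$ for some $\alpha$. With $I=NF$, this gives $R_N\ge1/(N\Lambda_M+4)$.

The bound is approached by the device of Fig. 1. Fix a small $\varepsilon>0$, and choose $f$ without zeros in $|z|<1$ such that $J/C>\Lambda_M-\varepsilon$. Replacing $f(z)$ by $f(\kappa z)$, with $\kappa$ just below 1, removes any zeros on the circle. It preserves the strict inequality by dominated convergence. Normalize so that $C(f)=1$.

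Set the taps so that tap $k$ would carry amplitude $\eta^{-k/2}c_k$ in the absence of loss. These amplitudes have unit total power, so successive beam splitters produce them. A Fourier combiner with $K>M$ ports then gives

$$f_j(z)=K^{-1/2}f(e^{-2\pi ij/K}z).\tag{13}$$

For this device $F(\varphi)$ is a Riemann sum for $J(f)$ with a smooth integrand. Hence $F(\varphi)>\Lambda_M-\varepsilon$ at every phase once $K$ is large.

To remove ambiguity, divert a fraction $\varepsilon$ of the input to a second device of the same kind, with $f\propto1+z/2$ and $K=3$. Its intensities determine $\cos\varphi$ and $\sin\varphi$ linearly. For the combined instrument, every $\lambda_j$ is positive, $\sum_j\lambda_j$ is constant, and $F\ge(1-\varepsilon)(\Lambda_M-\varepsilon)$. Moreover, $\Gamma(\varphi)=(2\sqrt{\lambda_j(\varphi)})_j$ is a smooth embedded closed curve with $|\Gamma'|^2=F$.

Use the minimum-Hellinger-distance estimator [18],

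$$\hat\varphi=\arg\max_\theta\sum_j\sqrt{n_j\lambda_j(\theta)},\tag{14}$$

which does not require knowledge of the laser power. It selects the point of $\Gamma$ nearest to $(2\sqrt{n_j/N})_j$. The nearest-point map is smooth in a tubular neighborhood of $\Gamma$, and the error never exceeds $\pi$. With $\delta_j=n_j/N-\lambda_j(\varphi)$, it follows that

$$\hat\varphi-\varphi=\frac1F\sum_j\frac{\lambda_j'}{\lambda_j}\delta_j+O(|\delta|^2),\tag{15}$$

uniformly in $\varphi$ and in the counts. The linear term has variance $1/(NF)$, and the Poisson fourth moments give $\mathbb E|\delta|^4=O(N^{-2})$. The mean squared error is thus $1/(NF)+O(N^{-3/2})$, uniformly in $\varphi$. Letting $N\to\infty$ and then $\varepsilon\to0$ completes the proof of Eq. (3).

These results can now be compared with the CBW wavemeter. Its input excites the two eigenmodes of the MZI unitary equally. With loss in the delayed arm, the wedge fringe is described by $f=(1+\eta^{M/2}z^M)/\sqrt2$, and Eq. (6) gives $\langle F\rangle=M^2\eta^M$. The same value results if both arms are lossy. This information peaks at $ML=2$, so Eq. (4) covers the entire range in which lengthening the CBW chain is useful.

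The optimum exceeds the CBW value by the factor $2/(1+\eta^M)$. It also holds over a phase range of $2\pi$ rather than $2\pi/M$. On the other side, its ratio to the two-arm QFI is

$$\frac{(1+\eta^{M/2})^2}{2(1+\eta^M)}<1\qquad(\eta<1),\tag{16}$$

which falls to 0.80 at $ML=x_0$. No static photon-counting network with $M$ stages can close this gap. For $M=100$ and $\eta=0.98$, the CBW value, the exact static limit and the two-arm QFI are about 1326, 2342 and 2851, respectively. For the Sagnac case $M=2$ of Ref. [13], Eq. (4) applies whenever $\eta\ge0.33$.

The condition $ML\le x_0$ cannot be relaxed by a full stage. The two-beam value $2k^2\eta^k/(1+\eta^k)$ decreases for $kL>x_0$, so Eq. (4) fails once $(M-1)L\ge x_0$. The maximum of this value over real $k$ is $2x_0(x_0-2)/L^2\approx0.966/L^2$, compared with $0.541/L^2$ for the CBW.

Longer chains allow a further gain. If $M\ge2T$, take the three-beam polynomial $f=(1+z^T)(1-\sigma z^T)$ with $0\le\sigma<1$. For $T=1$, Eq. (6) applies with degree 2, $r_0=0$ and $r_1=-\sigma p_1$. Substituting $z^T$ for $z$ multiplies $J$ by $T^2$. The result is

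$$\Lambda_M\ge\frac{2T^2(1-\sigma+3\sigma^2+\sigma^3)}{1+(1-\sigma)^2\eta^{-T}+\sigma^2\eta^{-2T}}.\tag{17}$$

At $\sigma=0$ this is the two-beam value, and its logarithmic derivative in $\sigma$ is $(1-\eta^T)/(1+\eta^T)$. For any nonzero loss, a weak third beam thus improves on the unit-visibility fringe of every order $T\le M/2$. The choice $TL=2.15$ and $\sigma=0.07$ gives $0.994/L^2$.

Conversely, Eq. (12) with $\mu=0.557/L$ gives, for every $M$,

$$\Lambda_M\le\max_{k\ge0}4(k-\mu)^2e^{-Lk}<1.241/L^2,$$

which matches the optimized multipass constant of Ref. [4]. In the low-loss limit, the three-beam device is therefore within 12% in root-mean-square error of the best static network of any length. The exact value of $\Lambda_M$ for $ML>x_0$ is not determined here.

Regarding fringe ambiguity, its cost in a lossless network can also be stated exactly. Let

$$D_m=\sum_j\left\langle\lambda_j(\varphi)\ln\frac{\lambda_j(\varphi)}{\lambda_j(\varphi+2\pi m/M)}\right\rangle$$

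be the mean relative entropy per photon between a phase and its $m$th alias. For $\eta=1$,

$$\langle F\rangle+\sum_{m=1}^{M-1}\frac{D_m}{2\sin^2(\pi m/M)}\le M^2.\tag{18}$$

To prove this, consider one port with intensity $w=|f|^2$, again choosing $f$ without zeros in $|z|<1$. Let $[\psi]=\langle(\psi w)\ln w\rangle$, where $\psi$ multiplies the $k$th Fourier coefficient of $w$ by $\psi(k)$. Integration by parts gives $[k^2]=J(f)$. The multiplier $|k|$ maps $\ln w$ to $2\,\mathrm{Re}(zf'/f)$, so $[|k|]=2\sum_kk|c_k|^2$. Zeros on the circle are handled by using $f(\kappa z)$ and letting $\kappa\to1$. For $|k|\le M$, the Fejér-kernel sum gives

$$M|k|-k^2=\sum_{m=1}^{M-1}\frac{1-\cos(2\pi mk/M)}{2\sin^2(\pi m/M)}.$$

Also, $[1-\cos(2\pi mk/M)]$ is this port's contribution to $(D_m+D_{M-m})/2$. The port therefore contributes exactly $2M\sum_kk|c_k|^2$ to the left side of Eq. (18). Applying Eq. (5) to $y=Bf$ shows that $\sum_kk|c_k|^2\le\sum_k(M-k)|c_k|^2$, so the contribution is at most $M^2C(f)$. Summing over ports proves Eq. (18).

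Equality holds whenever all light is detected and every port polynomial has $M$ zeros on the circle, since $B$ is then constant. In particular, a device with $D_m\ge D$ for all aliases has $\langle F\rangle\le M^2-(M^2-1)D/6$. The lossless CBW value $M^2$ is reached only if no alias can be distinguished. The auxiliary fringe used above makes this cost arbitrarily small when $N$ is large.

In summary, the minimax error of static photon-counting wavemeters was reduced, for all $M$ and $\eta$, to an extremal problem for a single polynomial. That problem was solved exactly for up to 9.6 dB of loss on the longest path, where the optimal information per photon is $2M^2\eta^M/(1+\eta^M)$. This limit is approached over the full free spectral range by a unit-visibility fringe with a weak auxiliary fringe. It exceeds the information of the lossy $M$th-power MZI wavemeter and lies strictly below the QFI. For longer chains, a three-beam design improves on all two-beam fringes. The results assume monochromatic coherent light and shot-noise-limited detection, and they do not constrain feedback or nonclassical probes.

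**References**

1. V. Giovannetti, S. Lloyd, and L. Maccone, Advances in quantum metrology, Nat. Photonics **5**, 222 (2011).
2. R. Demkowicz-Dobrzański *et al.*, Quantum phase estimation with lossy interferometers, Phys. Rev. A **80**, 013825 (2009).
3. B. L. Higgins *et al.*, Entanglement-free Heisenberg-limited phase estimation, Nature **450**, 393 (2007).
4. R. Demkowicz-Dobrzański, Multi-pass classical vs. quantum strategies in lossy phase estimation, arXiv:0911.1050 (2009).
5. P. M. Birchall, J. L. O'Brien, J. C. F. Matthews, and H. Cable, The quantum-classical boundary for precision interferometric measurements, arXiv:1602.07561 (2016).
6. S. A. Koppell and M. A. Kasevich, Optimal dose-limited phase estimation without entanglement, arXiv:2203.10137 (2022).
7. C. F. Wildfeuer, A loss-limited optimum for fixed uniform multi-pass quantum sensing per absorbed photon, arXiv:2608.25534 (2026).
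8. J. Kołodyński and R. Demkowicz-Dobrzański, Phase estimation without a priori knowledge in the presence of loss, arXiv:1006.0734 (2010).
9. O. E. Barndorff-Nielsen and R. D. Gill, Fisher information in quantum statistics, J. Phys. A **33**, 4481 (2000).
10. C. Xiang *et al.*, Integrated chip-scale Si₃N₄ wavemeter with narrow free spectral range and high stability, Opt. Lett. **41**, 3309 (2016).
11. B. L. Higgins *et al.*, Demonstrating Heisenberg-limited unambiguous phase estimation without adaptive measurements, New J. Phys. **11**, 073023 (2009).
12. F. Belliardo and V. Giovannetti, Achieving Heisenberg scaling with maximally entangled states, Phys. Rev. A **102**, 042613 (2020).
13. B. S. Ham, Quantum wavemetry via the *M*th-power unitary of a Mach-Zehnder interferometer, arXiv:2603.05639 (2026).
14. B. S. Ham, A quantum-operator analysis of N-fold phase accumulation in coherence de Broglie wavelength interferometry, arXiv:2602.20410 (2026).
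15. S. Kim and B. S. Ham, Experimental demonstrations of coherence de Broglie wavelength for scalable superresolution with near-perfect fringe visibility, arXiv:2603.11694 (2026).
16. A. V. Oppenheim and R. W. Schafer, *Discrete-Time Signal Processing*, 3rd ed. (Pearson, 2010), Ch. 5.
17. R. D. Gill and B. Y. Levit, Applications of the van Trees inequality: a Bayesian Cramér-Rao bound, Bernoulli **1**, 59 (1995).
18. R. Beran, Minimum Hellinger distance estimates for parametric models, Ann. Statist. **5**, 445 (1977).

**Data availability**

This work is analytical. No experimental or simulated data were produced.
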